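# The sharp Sobolev inequality under Ric ≥ 0 from a linear Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp $L^p$-Sobolev inequality, $1\le p<n$, on complete manifolds with nonnegative Ricci curvature and Euclidean volume growth. We write $|f|^{p^*}=v^{-n}$, apply the Alexandrov–Bakelman–Pucci (ABP) argument to a linear equation with weight $(v+s)^{-n}$, and integrate over $s>0$. The proof uses no optimal transport, symmetrization or isoperimetric inequality, and it does not assume the Euclidean case.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ with $\mathrm{Ric}\ge0$ and

$$\theta:=\lim_{r\to\infty}\frac{\mathrm{Vol}\,B(o,r)}{\omega_nr^n}>0 .$$

Here $\omega_n$ is the volume of the Euclidean unit ball. By the Bishop–Gromov theorem, the limit exists and does not depend on $o$. Put $p^*=np/(n-p)$ and $q=p/(p-1)$. For $1<p<n$ the Aubin–Talenti constant is

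$$S_{n,p}=n^{-1/p}\Big(\frac{p-1}{n-p}\Big)^{1/q}I^{-1/n},\qquad 
I=\int_{\mathbb R^n}\frac{d\xi}{(1+|\xi|^q)^{n}}=\omega_n\frac{\Gamma(1+n/q)\,\Gamma(n/p)}{\Gamma(n)} .$$

We set $S_{n,1}=\lim_{p\downarrow1}S_{n,p}=n^{-1}\omega_n^{-1/n}$. We prove the main theorem of Kristály [K, Theorem 1.1].

**Theorem.** *For $1\le p<n$ and every $f\in C_c^\infty(M)$,*

$$\|f\|_{p^*}\le S_{n,p}\,\theta^{-1/n}\,\|\nabla f\|_p .\tag{1}$$

*The constant $S_{n,p}\theta^{-1/n}$ is the best possible on every such $M$.*

### Known proofs

The Euclidean inequality is due to Aubin [A] and Talenti [T]. On $M$, Brendle [B] proved the case $p=1$ by the ABP method, building on Cabré [C2]. For $p>1$, I know of two routes.

1. **Symmetrization** (Balogh–Kristály [BK]). This combines three theorems: the sharp isoperimetric inequality on $M$, a Pólya–Szegő inequality for rearrangement from $M$ to $\mathbb R^n$, and the Aubin–Talenti theorem. The first of these needs either the ABP method or optimal transport.

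2. **Optimal transport** (Kristály [K], extending Cordero-Erausquin–Nazaret–Villani [CNV]). This uses McCann's transport map and the almost-everywhere second-order theory of [CMS], including its Monge–Ampère equation and nonsmooth change of variables. It also needs a comparison of the pointwise and distributional Laplacians of the potential.

Lu [L] recently proved the sharp *logarithmic* $L^p$-Sobolev inequality on $M$ by the ABP method. I know of no earlier direct ABP proof of (1) for $p>1$.

### What is new

The contribution is the proof in Section 4, which has two steps.

- A *linear* Neumann problem, Young's inequality and the ABP estimate give a sharp inequality for integrals against $(v+s)^{-n-1}$.
- Integrating this inequality in $s$ lowers the exponent from $n+1$ to $n$ and gives exactly (1).

The whole range of $p$ therefore needs only the tools of Brendle's proof for $p=1$. Compared with route 1, an integration in one variable replaces both rearrangement theory and the Aubin–Talenti theorem. Compared with route 2, a $C^2$ solution of a linear equation replaces the transport potential, so no nonsmooth second-order calculus is needed.

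The ABP estimate of Section 3 is known in substance, but I prove it in full. The substitution $|f|^{p^*}=v^{-n}$ is standard; see [BCFGG]. The intermediate inequality (4) is a member of the Del Pino–Dolbeault family [DD] of Gagliardo–Nirenberg inequalities, which [BK] obtained on $M$ by symmetrization. It is proved here directly.

## 2. Textbook tools

A *domain* $D\subset M$ will be compact and connected, with smooth boundary and outer unit normal $\nu$. Every compact subset of $M$ lies in the interior of a domain.

**(F1) Laplacian and Bishop comparison** [P, Chapter 5 and §7.1]. Suppose the geodesic $r\mapsto\exp_x(r\xi)$, $r\ge0$, minimizes beyond $r=1$. Let $y=\exp_x\xi$ and $\rho=\frac12d(\cdot,y)^2$. Then $\rho$ is smooth near $x$, $\nabla\rho(x)=-\xi$, and $\exp_z(-\nabla\rho(z))=y$ for $z$ near $x$. Since $\mathrm{Ric}\ge0$,

$$\Delta\rho(x)\le n,\qquad |\det(d\exp_x)_\xi|\le1 .$$

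**(F2) Area formula.** If $\Phi$ is a $C^1$ map between Riemannian $n$-manifolds, $A$ is a Borel set and $F\ge0$ is continuous, then $\int_{\Phi(A)}F\le\int_A(F\circ\Phi)\,|\det d\Phi|$.

**(F3) Linear Neumann problem.** On a domain $D$, let $\sigma>0$ be smooth and let $F$ be Lipschitz. If $R$ is a constant with $\int_DF=R\int_{\partial D}\sigma$, then there is $u\in C^2(D)$ with

$$\operatorname{div}(\sigma\nabla u)=F\ \text{ in }D,\qquad\partial_\nu u=R\ \text{ on }\partial D .$$

This is the Fredholm alternative together with Schauder regularity [GT, §6.7]. It is the same existence statement that is used in [B].

We also note that for $o\in M$ and any continuous $\varphi:[0,R]\to\mathbb R$,

$$\lim_{t\to\infty}t^{-n}\int_{B(o,tR)}\varphi\Big(\frac{d(o,y)}t\Big)\,dy=\theta\int_{|\xi|<R}\varphi(|\xi|)\,d\xi .\tag{2}$$

Indeed, for the indicator of an interval $[0,r)$ this is the definition of $\theta$. The general case follows by linearity and uniform approximation.

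## 3. The ABP estimate

The following is a Riemannian form of the weighted estimate [GT, Lemma 9.4]; compare [C1], [WZ], [B] and [L]. The factorization of the Jacobian comes from [C1] and [CMS]. The idea of centring the ball at a minimum point of $u$ is taken from [IRV].

**Lemma.** *Let $u\in C^2(D)$ satisfy $\partial_\nu u=R>0$ on $\partial D$. Let $G:[0,\infty)\to(0,\infty)$ be continuous and nonincreasing. Then*

$$\theta\int_{|\xi|<R}G(|\xi|)\,d\xi\le\int_DG(|\nabla u|)\Big(\frac{(\Delta u)_+}n\Big)^n .$$

*Proof.* Let $o$ be a minimum point of $u$ on $D$. For $t>0$ put $\Phi_t(x)=\exp_x(t\nabla u(x))$. Let $A_t$ be the set of interior points $x$ of $D$ at which

$$t|\nabla u(x)|\le d(o,\Phi_t(x)),\qquad|\det d\Phi_t(x)|\le\Big(1+\frac tn(\Delta u(x))_+\Big)^n .\tag{3}$$

We claim that $B(o,tR)\subset\Phi_t(A_t)$.

Fix $y\in B(o,tR)$, and let $x$ minimize $u+d(\cdot,y)^2/(2t)$ on $D$. Comparing with the value at $o$ gives $d(x,y)\le d(o,y)<tR$. Hence $x\notin\partial D$: along the inner normal, $u$ would decrease at rate $R$, while the second term would increase at rate at most $d(x,y)/t<R$.

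Let $\gamma:[0,t]\to M$ be a minimizing geodesic from $x$ to $y$. To avoid the cut locus, take $0<\tau<t$ and put $\rho=\frac12d(\cdot,\gamma(\tau))^2$. Then (F1) applies with $\xi=\tau\gamma'(0)$. The triangle and Cauchy–Schwarz inequalities give

$$\frac{d(z,y)^2}{2t}\le\frac{\rho(z)}\tau+\frac{d(\gamma(\tau),y)^2}{2(t-\tau)},$$

with equality at $z=x$. So $\psi=\tau u+\rho$ also has a minimum at $x$. Thus $\nabla\psi(x)=0$ and $H:=\operatorname{Hess}\psi(x)\ge0$.

The first condition says that $\nabla u(x)=\gamma'(0)$. Hence $\Phi_t(x)=y$ and $t|\nabla u(x)|=d(x,y)\le d(o,y)$, which is the first half of (3).

Near $x$ we have $\Phi_\tau(z)=\exp_z(-\nabla\rho(z)+\nabla\psi(z))$. Since $\exp_z(-\nabla\rho(z))$ is constant and $\nabla\psi(x)=0$, the chain rule gives $d\Phi_\tau(x)=(d\exp_x)_\xi\circ H$. By (F1) and the arithmetic–geometric mean inequality,

$$|\det d\Phi_\tau(x)|\le\det H\le\Big(\frac{\operatorname{tr}H}n\Big)^n\le\Big(1+\frac\tau n(\Delta u(x))_+\Big)^n .$$

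Letting $\tau\uparrow t$ gives the second half of (3) and proves the claim.

By the claim, (F2), (3) and the monotonicity of $G$,

$$\int_{B(o,tR)}G\Big(\frac{d(o,y)}t\Big)\,dy\le\int_DG(|\nabla u|)\Big(1+\frac tn(\Delta u)_+\Big)^n .$$

Divide by $t^n$, let $t\to\infty$, and use (2). ∎

## 4. Proof of the inequality

It suffices to treat $1<p<n$. For fixed $f$, the case $p=1$ follows by letting $p\downarrow1$. We use Young's inequality in the form

$$ab\le c\,a^p+b^q\quad(a,b\ge0),\qquad c=\frac{(p-1)^{p-1}}{p^p}.$$

Let $f\not\equiv0$. On $\Omega=\{f\ne0\}$ put $v=|f|^{-p/(n-p)}$, so that

$$v^{-n}=|f|^{p^*},\qquad v^{-n}|\nabla v|^p=\Big(\frac p{n-p}\Big)^p|\nabla f|^p .$$

For $s\ge0$ let $m(s)=\int_\Omega(v+s)^{-n}$.

### Step 1. A linear equation

We show that for every $s>0$,

$$c\int_\Omega(v+s)^{-n-1}|\nabla v|^p\ \ge\ \Big(\frac{\theta I}{m(s)}\Big)^{p/n}\int_\Omega(v+s)^{-n-1}.\tag{4}$$

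Choose a domain $D$ containing $\operatorname{supp}f$ in its interior. Fix $R,\varepsilon>0$, and replace $v+s$ by the smooth positive function

$$w=s+h^{-p/(n-p)},\qquad h=\sqrt{f^2+\varepsilon}.$$

Define $\lambda_\varepsilon>0$ by

$$\lambda_\varepsilon\int_Dw^{-n-1}=c\int_Dw^{-n-1}|\nabla w|^p+\frac Rn\int_{\partial D}w^{-n}.$$

This is the compatibility condition in (F3) for the problem

$$\operatorname{div}(w^{-n}\nabla u)=n\,w^{-n-1}\big(\lambda_\varepsilon-c|\nabla w|^p\big),\qquad\partial_\nu u=R .\tag{5}$$

Let $u\in C^2(D)$ be a solution. Expanding the divergence and applying Young's inequality gives

$$\frac wn\,\Delta u=\lambda_\varepsilon+\langle\nabla w,\nabla u\rangle-c|\nabla w|^p\le\lambda_\varepsilon+|\nabla u|^q .\tag{6}$$

The Lemma with $G(r)=(\lambda_\varepsilon+r^q)^{-n}$ therefore yields

$$\theta\int_{|\xi|<R}(\lambda_\varepsilon+|\xi|^q)^{-n}\,d\xi\le\int_Dw^{-n}.\tag{7}$$

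Now let $\varepsilon\to0$. On $\Omega$ we have $w\to v+s$ and $\nabla w\to\nabla v$. On $D\setminus\Omega$, which contains $\partial D$, we have $w\to\infty$. Moreover $w^{-1}\le s^{-1}$, and

$$w^{-n}|\nabla w|^p\le\Big(\frac p{n-p}\Big)^p|\nabla h|^p\le\Big(\frac p{n-p}\Big)^p|\nabla f|^p .$$

By bounded convergence, $\int_Dw^{-n}\to m(s)$ and

$$\lambda_\varepsilon\to\lambda:=\frac{c\int_\Omega(v+s)^{-n-1}|\nabla v|^p}{\int_\Omega(v+s)^{-n-1}} .$$

The number $\lambda$ is positive because $f$ is not constant, and it does not depend on $R$. Letting $\varepsilon\to0$ and then $R\to\infty$ in (7) gives

$$m(s)\ge\theta\int_{\mathbb R^n}(\lambda+|\xi|^q)^{-n}\,d\xi=\theta I\lambda^{-n/p}.$$

This is (4).

### Step 2. Integration in $s$

We have

$$n\int_0^\infty(v+s)^{-n-1}\,ds=v^{-n},\qquad n\int_\Omega(v+s)^{-n-1}=-m'(s),\qquad m(\infty)=0 .$$

Multiply (4) by $n$ and integrate over $s\in(0,\infty)$. By Tonelli's theorem,

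$$c\int_\Omega v^{-n}|\nabla v|^p\ \ge\ (\theta I)^{p/n}\int_0^\infty m^{-p/n}(-m')\,ds=\frac n{n-p}\,(\theta I)^{p/n}\,m(0)^{1-p/n}.$$

In terms of $f$, this reads

$$\Big(\frac{p-1}{n-p}\Big)^{p-1}\|\nabla f\|_p^p\ \ge\ n\,(\theta I)^{p/n}\,\|f\|_{p^*}^p ,$$

which is (1). ∎

*Remark.* Equation (5) is chosen so that the Euclidean model gives equality. On the ball $\{|x|\le R\}\subset\mathbb R^n$, take $w=\lambda+|x|^q$ and $u=|x|^2/2$. Then (5) holds with $\lambda$ in place of $\lambda_\varepsilon$, and (6) and (7) are equalities. This family of functions $w$ is preserved by adding a positive constant, which is why Step 2 loses nothing.

## 5. Sharpness

As in [K], we use radial test functions at large scale. Suppose that $\|f\|_{p^*}\le C\|\nabla f\|_p$ for all $f\in C_c^\infty(M)$. By mollification, the same holds for compactly supported Lipschitz functions.

Let $\varphi\in C^1[0,R]$ with $\varphi(R)=0$, extended by zero. Test with $f=\varphi(d(o,\cdot)/t)$ and let $t\to\infty$. Since $|\nabla d(o,\cdot)|\le1$ almost everywhere and $1/p-1/p^*=1/n$, formula (2) gives

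$$\|\varphi(|\cdot|)\|_{L^{p^*}(\mathbb R^n)}\le C\,\theta^{1/n}\,\|\varphi'(|\cdot|)\|_{L^p(\mathbb R^n)} .\tag{8}$$

**Case $p>1$.** Take $\varphi=U-U(R)$ on $[0,R]$, where $U(r)=(1+r^q)^{1-n/p}$, and let $R\to\infty$. By monotone convergence, (8) holds for $U$. We have $\int_{\mathbb R^n}U(|\xi|)^{p^*}d\xi=I$, and a Beta integral gives

$$\int_{\mathbb R^n}|U'(|\xi|)|^p\,d\xi=\Big(\frac{n-p}{p-1}\Big)^p\int_{\mathbb R^n}\frac{|\xi|^q\,d\xi}{(1+|\xi|^q)^n}=n\Big(\frac{n-p}{p-1}\Big)^{p-1}I .$$

Hence $C\theta^{1/n}\ge S_{n,p}$.

**Case $p=1$.** Take $\varphi(r)=1-r^k$ on $[0,1]$ and let $k\to\infty$. The two norms in (8) tend to $\omega_n^{1-1/n}$ and $n\omega_n$, respectively. Hence $C\theta^{1/n}\ge S_{n,1}$.

This completes the proof of the Theorem. ∎

## Appendix. The logarithmic inequality

The same Lemma gives the companion result [K, Theorem 1.2]. This appendix is not used above, and its proof of the inequality is essentially Lu's [L].

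For $p>1$ put $J=\int_{\mathbb R^n}e^{-|\xi|^q}d\xi=\omega_n\Gamma(1+n/q)$ and $L_{n,p}=\frac pn\big(\frac{p-1}e\big)^{p-1}J^{-p/n}$. Let $L_{n,1}=\lim_{p\downarrow1}L_{n,p}=S_{n,1}$. The statement is that for $p\ge1$ and $f\in C_c^\infty(M)$ with $\|f\|_p=1$,

$$\mathcal E:=\int_M|f|^p\log|f|^p\le\frac np\log\big(L_{n,p}\,\theta^{-p/n}\|\nabla f\|_p^p\big),\tag{9}$$

and that the constant is sharp.

Let $p>1$, take $D,h,R$ as in Step 1, and define $\beta>0$ by $\beta^p=\frac pn(p-1)^{p-1}\|\nabla f\|_p^p$. Solve

$$\operatorname{div}(h^p\nabla u)=h^p(\mu_\varepsilon+\log h^p)-(p-1)^{p-1}\beta^{-p}|\nabla h|^p,\qquad\partial_\nu u=R,$$

with the constant $\mu_\varepsilon$ fixed by the compatibility condition. Then $\mu_\varepsilon\to n/p-\mathcal E$ as $\varepsilon\to0$. Young's inequality gives $\Delta u\le\mu_\varepsilon+\log h^p+(\beta|\nabla u|)^q$.

Apply the Lemma with $G(r)=e^{-(\beta r)^q}$, using $(a_+/n)^n\le e^{a-n}$. Letting $\varepsilon\to0$ and then $R\to\infty$ gives $\theta J\beta^{-n}\le e^{n/p-\mathcal E-n}$, which is (9). For $p=1$, apply this to $f/\|f\|_p$ and let $p\downarrow1$.

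For sharpness, suppose (9) holds with $C$ in place of $L_{n,p}\theta^{-p/n}$. As in Section 5, formula (2) yields the Euclidean inequality for radial functions with constant $C\theta^{p/n}$. For $p>1$, test with normalized truncations of $e^{-r^q/p}$. The entropy and energy tend to $-n/q-\log J$ and $\frac np(p-1)^{1-p}$. For $p=1$, test with normalized $(1-r^k)_+$. The limits are $-\log\omega_n$ and $n$. In both cases $C\theta^{p/n}\ge L_{n,p}$. ∎
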